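# Convex-cocompactness in infinite-dimensional hyperbolic space from one geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Xu proved that a representation of a finitely generated group into $\operatorname{Isom}(\mathbf H^\infty)$ is convex-cocompact exactly when its orbit map is a quasi-isometric embedding, and that such representations form an open set. We derive both results from one geometric series in the Klein model. The proofs use no boundary at infinity, Gromov hyperbolicity, Morse lemma or local-to-global principle. We also give a short proof of Xu's theorem on deformations of exotic surface group representations, and strengthen it.

## 1. Introduction

Let $\mathbf H$ be a real hyperbolic space of any dimension, finite or infinite. Let $\Gamma$ be a group with a finite symmetric generating set $S$ and word length $|\cdot|$. We give $\operatorname{Hom}(\Gamma,\operatorname{Isom}\mathbf H)$ the topology of pointwise convergence, so that each map $\sigma\mapsto\sigma(\gamma)p$ is continuous.

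A representation $\rho$ is *strongly discrete* if $\{\gamma\in\Gamma: d(o,\rho(\gamma)o)\le r\}$ is finite for all $o\in\mathbf H$ and $r>0$. As in the proofs in [Xu], we count elements of $\Gamma$, so the kernel must be finite. Without this convention the trivial representation of $\mathbf Z$ would contradict Theorem 1.

For $\mathbf H=\mathbf H^\infty$, the following are Theorem 1.1, Corollary 1.2 and Theorem 1.3 of [Xu].

**Theorem 1.** *For $\rho:\Gamma\to\operatorname{Isom}\mathbf H$ the following are equivalent.*

*(i) The orbit map $\gamma\mapsto\rho(\gamma)o$ is a quasi-isometric embedding for some, equivalently every, $o\in\mathbf H$.*

*(ii) $\rho$ is convex-cocompact: it is strongly discrete, and $\Gamma$ acts cocompactly on a nonempty, invariant, convex, locally compact subset of $\mathbf H$.*

**Theorem 2.** *These representations form an open subset of $\operatorname{Hom}(\Gamma,\operatorname{Isom}\mathbf H)$, and the quasi-isometry constants can be chosen locally uniformly.*

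**Theorem 3.** *Let $\Gamma<\operatorname{Isom}\mathbf H^2$ be the fundamental group of a closed orientable hyperbolic surface. Let $\rho:\operatorname{Isom}\mathbf H^2\to\operatorname{Isom}\mathbf H^\infty$ be an exotic representation of Monod and Py. There is a continuous path $(\sigma_s)_{0\le s<\varepsilon}$ of pairwise non-conjugate convex-cocompact representations with $\sigma_0=\rho|_\Gamma$, such that no $\sigma_s$ with $s>0$ is conjugate to the restriction of an exotic representation.*

### Previous proofs

Xu's proof of (i)⇒(ii) follows Monod and Py [MP, §4]. It extends the orbit map to the compact Gromov boundary of $\Gamma$ and applies Mazur's theorem to the limit set. It then proves coboundedness by contradiction, using Gromov products, thin triangles and the Morse lemma.

Coboundedness can also be obtained as in finite dimension (see [K]). The Morse lemma makes the orbit quasiconvex, and the convex hull of a set stays near the segments joining its points. The latter fact holds in every dimension ([DSU, Proposition 7.5.3]; see [DS] for an explicit constant). This route needs a further argument for local compactness.

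Theorem 2 is due to Marden and Thurston in finite dimension. Xu deduces it from another theorem, the local-to-global principle for quasi-geodesics [CDP]. His proof of Theorem 3 uses bending [JM], an analysis of centralizers, and a theorem of Caprace and Lytchak on nested convex sets.

### What is new

Our main step is to centre the Klein model at the point $x$ whose distance $D$ from the orbit we want to bound. In that model the *whole orbit* has Euclidean diameter $O(e^{-D/2})$. If $x$ lies in the convex hull, this diameter is at least $\tanh D$, so $D$ is bounded.

The diameter bound is the sum of a geometric series. The tail of the same series gives local compactness, and the same bound for finite sets gives openness by induction on word length. Sections 2 and 3 contain the complete proofs and assume only the basic properties of the hyperboloid and Klein models.

Section 4 proves Theorem 3 with one $2\times2$ trace. Section 5, which is not needed for Theorems 1–3, strengthens Theorem 3.

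Several ideas are borrowed. Summing Euclidean lengths of Cayley graph edges in a ball model goes back to Floyd [F], and exponential contraction also underlies classical proofs of the Morse lemma. Obtaining compactness from the Klein model and Mazur's argument is due to Monod and Py [MP]. The implication (ii)⇒(i) is the usual Švarc–Milnor argument.

## 2. The estimate

Let $E$ be a real Hilbert space. Give $\mathbf R\oplus E$ the form $\langle(\lambda,u),(\mu,w)\rangle=\lambda\mu-u\cdot w$. Then $\mathbf H$ is the sheet of $\{\langle p,p\rangle=1\}$ with positive first coordinate, and $\cosh d(p,q)=\langle p,q\rangle$. We write $B(x,r)$ for closed balls in $\mathbf H$.

For $x\in\mathbf H$, the space $x^\perp$ is a Hilbert space with $\|v\|^2=-\langle v,v\rangle$. The *Klein model centred at $x$* is the map
$$k_x(p)=\frac{p}{\langle p,x\rangle}-x .$$
It is a homeomorphism from $\mathbf H$ onto the open unit ball of $x^\perp$. It takes geodesic segments to straight segments, and $\|k_x(p)\|=\tanh d(x,p)$. Moreover,
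$$\|k_x(p)-k_x(q)\|\le\frac{\sinh d(p,q)}{\cosh d(x,p)}.\tag{1}$$
Indeed, put $\lambda=1/\langle p,x\rangle$, $\mu=1/\langle q,x\rangle$ and $c=\langle p,q\rangle$. The square of the left side of (1) is
$$2c\lambda\mu-\lambda^2-\mu^2=(c^2-1)\lambda^2-(c\lambda-\mu)^2\le(c^2-1)\lambda^2 .$$

Fix $a,b,L>0$. Call a sequence $p_0,\dots,p_n$ a *chain* if
$$d(p_i,p_{i+1})\le L\quad\text{and}\quad d(p_0,p_i)\ge ai-b\qquad\text{for }0\le i<n .$$
No lower bound is imposed on $d(p_0,p_n)$. This will matter in the proof of Theorem 2.

**Proposition.** *Let $X\subset\mathbf H$ be nonempty and meet every ball in a finite set. Suppose that for all $p,q\in X$ there is a chain in $X$ from $p$ to $q$. Let $C$ be the closed convex hull of $X$. Then:*

*(a) every point of $C$ is within distance $R$ of $X$, where $R=R(a,b,L)>0$;*

*(b) $C$ meets every closed ball in a compact set.*

*Proof.* Let $x\in\mathbf H$, let $p$ be a point of $X$ nearest to $x$, and put $D=d(x,p)$. Consider a chain $p=p_0,\dots,p_n$ in $X$. For $i<n$, the distance $r_i=d(x,p_i)$ satisfies $r_i\ge D$ and $2r_i\ge r_i+D\ge ai-b$. Hence
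$$r_i\ge \frac D2+\frac{ai-b}{4}.$$
By (1), $\|k_x(p_{i+1})-k_x(p_i)\|\le2e^{-r_i}\sinh L$. Summing over $j\le i<n$ gives
$$\|k_x(p_n)-k_x(p_j)\|\le Ke^{-D/2}e^{-aj/4}\quad(0\le j\le n),\qquad K=\frac{2e^{b/4}\sinh L}{1-e^{-a/4}}.\tag{2}$$
Note also that a closed convex subset of $x^\perp$ containing $k_x(X)$ contains $k_x(C)$, because its preimage is closed and convex.

(a) Let $x\in C$. By (2) with $j=0$, the closed ball of radius $Ke^{-D/2}$ about $k_x(p)$ contains $k_x(X)$. It therefore contains $k_x(x)=0$, which means that
$$\tanh D\le Ke^{-D/2}.$$
So $D\le R$, where $R$ is defined by $e^{R/2}\tanh R=K$.

(b) Let $x\in X$. Let $Q_j$ be the convex hull of the finite set $k_x(X\cap B(x,jL))$; it is compact. By (2), the closed $Ke^{-aj/4}$-neighbourhood of $Q_j$ contains $k_x(X)$, and hence $k_x(C)$. As $j$ is arbitrary, $k_x(C)$ is totally bounded. The set
$$k_x(C\cap B(x,r))=k_x(C)\cap\{\|v\|\le\tanh r\}$$
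is closed in the Hilbert space $x^\perp$, so it is compact for every $r$. ∎

## 3. Proofs of Theorems 1 and 2

We write $\gamma o$ for $\rho(\gamma)o$. If $L>0$ bounds $d(o,go)$ for $g\in S$, then $d(o,\gamma o)\le L|\gamma|$. So (i) says exactly that, for some $a,b>0$,
$$d(o,\gamma o)\ge a|\gamma|-b\qquad\text{for all }\gamma\in\Gamma.\tag{3}$$
Changing $o$ only changes $b$.

**Proof of Theorem 1.** Assume (3). Then $\rho$ is strongly discrete, so $X=\Gamma o$ meets every ball in a finite set. If $\gamma=g_1\cdots g_n$ is a shortest word, the points $\delta g_1\cdots g_i\,o$ form a chain from $\delta o$ to $\delta\gamma o$. Thus the Proposition applies to $X$. Its closed convex hull $C$ is invariant, and is locally compact by (b). By (a), the translates of the compact set $C\cap B(o,R)$ cover $C$. This proves (ii).

Conversely, let $C$ be a set as in (ii) and take $o\in C$. By cocompactness, every point of $C$ is within some fixed distance $r$ of $\Gamma o$. By strong discreteness, there is $M\ge1$ such that $d(o,\delta o)\le2r+1$ implies $|\delta|\le M$.

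Given $\gamma$, cut $[o,\gamma o]\subset C$ into $m=\lfloor d(o,\gamma o)\rfloor+1$ equal pieces. Choose $\gamma_i o$ within $r$ of the $i$-th division point, with $\gamma_0=1$ and $\gamma_m=\gamma$. Then $|\gamma_i^{-1}\gamma_{i+1}|\le M$, so $|\gamma|\le M(d(o,\gamma o)+1)$. This is (3). ∎

**Proof of Theorem 2.** Let $\rho$ satisfy (i). Choose $a,b,L>0$ such that $\sigma=\rho$ satisfies
$$d(o,\sigma(g)o)<L,\qquad d(o,\sigma(\gamma)o)>2a|\gamma|-b\tag{4}$$
for all $g\in S$ and $\gamma\in\Gamma$. Put $R=R(a,b,L)$ and $T=3R+b$. Choose an integer $N$ with $aN-b-L>T+R$.

The representations $\sigma$ satisfying (4) for $g\in S$ and $|\gamma|\le N$ form an open neighbourhood of $\rho$. We show that each of them satisfies
$$d(o,\sigma(\gamma)o)\ge a|\gamma|-b\qquad\text{for all }\gamma,$$
by induction on $n=|\gamma|$. For $n\le N$ this follows from (4).

Let $n>N$, let $\gamma=g_1\cdots g_n$ be a shortest word, and put $p_i=\sigma(g_1\cdots g_i)o$. By induction, $d(p_i,p_j)\ge a|i-j|-b$ whenever $|i-j|<n$. So every block of consecutive points, read in either direction, is a chain. The Proposition therefore applies to $\{p_0,\dots,p_n\}$. Also,
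$$d(p_0,p_j)\ge d(p_0,p_{j-1})-L\ge aN-b-L>T+R\qquad(N<j\le n).\tag{5}$$

In particular there is a point $x\in[p_0,p_n]$ with $d(p_0,x)=T$. By (a), $d(x,p_j)\le R$ for some $j$. We have $j>0$ because $T>R$, and $j\le N$ by (5). Now (4) gives $2aj<T+R+b=2(T-R)$. Hence
$$d(p_0,p_n)=T+d(x,p_n)\ge T-R+d(p_j,p_n)\ge aj+a(n-j)-b=an-b.\qquad∎$$

## 4. Proof of Theorem 3

Let $G=\operatorname{Isom}\mathbf H^2$, the group of real $2\times2$ matrices of determinant $\pm1$ modulo sign. Write $\ell(g)=\inf_p d(p,gp)$ for translation length.

Up to conjugacy, the exotic representations form a family of continuous representations $\rho_t:G\to\operatorname{Isom}\mathbf H^\infty$ with $0<t<1$. In this section we also allow the standard representation $\rho_1$, which preserves a copy of $\mathbf H^2$. We use two properties from [MP, Theorems B and C].

- **(M1)** $\ell(\rho_t(g))=t\,\ell(g)$ for all $g\in G$.
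- **(M2)** There is a $\rho_t$-equivariant map $f:\mathbf H^2\to\mathbf H^\infty$ with $|d(f(p),f(q))-t\,d(p,q)|$ bounded. It extends continuously to the boundary.

Let $\rho=\rho_t$. Cutting the surface along a separating simple closed geodesic gives $\Gamma=A*_{\langle c\rangle}B$, with $A$ and $B$ non-abelian free groups. Put $h_s=\operatorname{diag}(e^s,e^{-s})$, and choose coordinates in which $c=h_{s_0}$ with $s_0>0$.

Choose $\alpha\in A$ and $\beta\in B$ not commuting with $c$. In $\Gamma$, nontrivial elements are hyperbolic and non-commuting elements share no fixed point on the circle. So the off-diagonal entries of $\alpha$ and $\beta$ are nonzero.

Let $z_s$ be a continuous path of isometries commuting with $\rho(c)$, with $z_0=1$. Bending along it gives a continuous path of representations
$$\sigma_s|_A=\rho|_A,\qquad\sigma_s|_B=z_s\,\rho|_B\,z_s^{-1}.\tag{6}$$
Since $\Gamma$ is cocompact in $\mathbf H^2$, (M2) shows that $\sigma_0=\rho|_\Gamma$ satisfies (i). By Theorems 1 and 2, $\sigma_s$ is convex-cocompact for small $s$.

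Take $z_s=\rho(h_s)$, which gives the Fenchel–Nielsen twist. Then $\sigma_s(\alpha\beta)=\rho(\alpha h_s\beta h_{-s})$, and
$$\tau(s):=\operatorname{tr}(\alpha h_s\beta h_{-s})=\alpha_{11}\beta_{11}+\alpha_{22}\beta_{22}+\alpha_{21}\beta_{12}e^{2s}+\alpha_{12}\beta_{21}e^{-2s}.$$
The derivative $\tau'$ has at most one zero, and $|\tau(0)|>2$ because $\alpha\beta\ne1$. So $|\tau|$ is strictly monotone and greater than $2$ on some interval $[0,\varepsilon)$. By (M1), the conjugacy invariant
$$\frac{\ell(\sigma_s(\alpha\beta))}{\ell(\sigma_s(\alpha))}=\frac{2\operatorname{arcosh}(|\tau(s)|/2)}{\ell(\alpha)}$$
is injective on $[0,\varepsilon)$. For every restriction $\rho_{t'}|_\Gamma$ this invariant equals $\ell(\alpha\beta)/\ell(\alpha)$, which is its value at $s=0$. ∎

## 5. A stronger deformation theorem

Theorem 3 concerns restrictions to the given lattice $\Gamma<G$, and the path just constructed still factors through $G$. A different choice of $z_s$ rules out such factorizations too. The following statement is not in [Xu]; related bending examples appear in [DS].

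**Theorem 4.** *Let $\rho=\rho_t$ with $0<t<1$. The path in Theorem 3 can be chosen so that no $\sigma_s$ with $s>0$ is conjugate to $\rho_{t'}\circ j$, for any $t'\in(0,1]$ and any homomorphism $j:\Gamma\to G$.*

*Proof.* We regard isometries as linear maps of $\mathbf R\oplus E$. Boundary points are rays of null vectors with positive first coordinate, and two such vectors are orthogonal only if they are proportional.

An isometry $g$ with $\ell(g)>0$ multiplies the ray of its attracting fixed point by $e^{\ell(g)}$. It expands no other null ray, since two eigenvectors with eigenvalues greater than $1$ are orthogonal. We call the vectors on this ray *expanding vectors* of $g$.

Steps 1 and 2 recover known facts about cross-ratios (compare [FS] and [DS]).

*Step 1: boundary vectors.* For each $t\in(0,1]$ there is an equivariant map $v=v_t$ from $\mathbf R^2\setminus\{0\}$ to the positive null cone such that
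$$v(\lambda\xi)=|\lambda|^{2t}v(\xi),\qquad\langle v(\xi),v(\eta)\rangle=|\det(\xi,\eta)|^{2t}.\tag{7}$$

To see this, let $u$ represent $f([e_1])$, where $f$ is the boundary extension in (M2). The upper triangular group scales $u$ by a positive character. This character is trivial on unipotent elements, which are commutators, and on $\operatorname{diag}(\pm1,\pm1)$. For $s>0$ the point $f([e_1])$ is attracting for $\rho_t(h_s)$, so the character takes the value $e^{2ts}$ at $h_s$ by (M1).

Thus $\rho_t(g)u=|\lambda|^{2t}u$ whenever $ge_1=\lambda e_1$. So $v(ge_1)=\rho_t(g)u$ is well defined, is equivariant, and satisfies the first identity in (7).

On independent pairs $(\xi,\eta)$, the ratio of the two sides of the second identity is invariant under $\mathrm{SL}_2(\mathbf R)$ and under rescaling either vector. It is therefore constant. It is positive because $v(e_1)$ and $v(e_2)$ have different eigenvalues for $\rho_t(h_1)$ and so are not proportional. Rescale $u$ to make it $1$.

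*Step 2: an invariant.* To four isometries with expanding vectors $u_1,\dots,u_4$ attach the triple
$$\big(\langle u_1,u_2\rangle\langle u_3,u_4\rangle,\ \langle u_1,u_3\rangle\langle u_2,u_4\rangle,\ \langle u_1,u_4\rangle\langle u_2,u_3\rangle\big).$$
Up to a common positive factor, it is well defined and invariant under simultaneous conjugation. Call it *$t'$-Ptolemaic* if, after raising the entries to the power $1/(2t')$, one is the sum of the other two.

Four elements $\rho_{t'}(g_i)$ of positive translation length have a $t'$-Ptolemaic triple. Indeed, by (M1) each $g_i$ has an eigenvector $\xi_i$ with eigenvalue of modulus greater than $1$, and we may take $u_i=v_{t'}(\xi_i)$. The claim follows from (7) and the Plücker identity
$$[12][34]-[13][24]+[14][23]=0,\qquad [ik]=\det(\xi_i,\xi_k).$$

*Step 3: the path.* Let $\iota=\operatorname{diag}(1,-1)$, the reflection in the axis of $c$. Put
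$$P_\pm=\tfrac12\big(1\pm\rho(\iota)\big),\qquad z_s=P_++\rho(h_s)P_- .$$
The two eigenspaces of $\rho(\iota)$ are orthogonal and invariant under $\rho(h_s)$. So $z_s$ is invertible and preserves the form. It fixes $o+\rho(\iota)o$ for $o\in\mathbf H^\infty$, so it preserves $\mathbf H^\infty$. It is continuous in $s$, commutes with $\rho(c)$, and fixes $v(e_1)$ and $v(e_2)$. Define $\sigma_s$ by (6).

Let $\xi=(x,1)$ and $\eta=(y,1)$ represent the attracting fixed points of $\alpha$ and $\beta$. Then $xy\ne0$. The images of $c,c^{-1},\alpha,\beta$ under $\sigma_s$ have expanding vectors $v(e_1),v(e_2),v(\xi),z_sv(\eta)$. By (7), their triple is
$$\big(F(s),\,|y|^{2t},\,|x|^{2t}\big),\tag{8}$$
where
$$F(s)=\langle v(\xi),P_+v(\eta)\rangle+\tfrac12\big(|xe^{-s}-ye^s|^{2t}-|xe^{-s}+ye^s|^{2t}\big).$$

Put $w=(|x|e^{-s}-|y|e^s)^2$. The last bracket equals $\pm\big((w+4|xy|)^t-w^t\big)$, with a sign independent of $s$. This is strictly monotone in $w\ge0$ because $t<1$, and $w$ is strictly monotone in $s$ on some $[0,\varepsilon)$. So $F$ is injective there, and the $\sigma_s$ are pairwise non-conjugate.

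Only two values of $F$ make (8) $t$-Ptolemaic. After shrinking $\varepsilon$, neither is taken for $0<s<\varepsilon$, and all the $\sigma_s$ are convex-cocompact.

*Step 4: conclusion.* Suppose that $\sigma_s$ is conjugate to $\rho_{t'}\circ j$ for some $0<s<\varepsilon$. The images of $c,c^{-1},\alpha,\alpha^{-1}$ under $\sigma_s$ lie in $\rho_t(G)$. Their triple has positive entries by (7), and it is both $t$-Ptolemaic and $t'$-Ptolemaic by Step 2. Dividing by its largest entry gives $0<Y,Z<1$ with
$$Y^{1/(2t)}+Z^{1/(2t)}=1=Y^{1/(2t')}+Z^{1/(2t')}.$$
Hence $t'=t$. By Step 2 the triple (8) is then $t$-Ptolemaic, contrary to Step 3. ∎

## References

[CDP] M. Coornaert, T. Delzant, A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.

[DS] B. Duchesne, C.-L. Simon, *The variety of group actions on all algebraic real hyperbolic spaces*, arXiv:2603.03863.

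[DSU] T. Das, D. Simmons, M. Urbański, *Geometry and dynamics in Gromov hyperbolic metric spaces*, Math. Surveys Monogr. 218, Amer. Math. Soc., 2017.

[F] W. J. Floyd, *Group completions and limit sets of Kleinian groups*, Invent. Math. 57 (1980), 205–218.

[FS] T. Foertsch, V. Schroeder, *Hyperbolicity, CAT(−1)-spaces and the Ptolemy inequality*, Math. Ann. 350 (2011), 339–356.

[JM] D. Johnson, J. J. Millson, *Deformation spaces associated to compact hyperbolic manifolds*, in *Discrete groups in geometry and analysis*, Progr. Math. 67, Birkhäuser, 1987, 48–106.

[K] F. Kassel, *Discrete subgroups of semisimple Lie groups, beyond lattices*, arXiv:2402.16833.

[MP] N. Monod, P. Py, *An exotic deformation of the hyperbolic space*, Amer. J. Math. 136 (2014), 1249–1299.

[Xu] D. Xu, *Convex-cocompact representations into the isometry group of the infinite-dimensional hyperbolic space*, arXiv:2402.12294.
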